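\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,dsfont}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ball}{B_1^{L^\infty}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Action limits of graph sequences\\with a dominating vertex: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
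Action convergence, due to Backhausz and Szegedy, compares graphs through the operators they define. Suppose that a sequence of growing graphs action converges to an operator $A$ on a separable probability space. Hrušková proved that after a dominating vertex is added to each graph, the sequence converges both to $A+\phi_\cU$ and to $A-\phi_\cU$, where $\phi_\cU$ is the functional of any ultrafilter extending a suitable filter. We give a short, self-contained proof of this theorem. Our filter is generated by one decreasing sequence of sets, found by averaging over random signs. The argument makes the separability assumption unnecessary, bounds the rate of convergence, and shows that the conclusion fails for at most countably many ultrafilters.
\end{abstract}

\section{Introduction}

Graph limit theory describes large finite graphs by analytic objects. Its two classical branches deal with dense graphs, whose limits are graphons, and with graphs of bounded degree, whose limits are graphings \cite{Lov}. \emph{Action convergence}, defined by Backhausz and Szegedy \cite{action}, covers both branches as well as intermediate densities, and has since been extended to hypergraphs \cite{Zucal} and nonlinear maps \cite{ST}. Its limit objects are the following operators.

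\begin{defi}[$P$-operator]
A $P$-operator on a probability space $(\Omega,\nu)$ is a bounded linear map $A\colon L^\infty(\Omega,\nu)\to L^1(\Omega,\nu)$. Its operator norm is denoted by $\norm{A}_{\infty\to1}$.
\end{defi}

We regard a finite graph $G$ as the $P$-operator $(Gf)(u)=\sum_{uw\in E(G)}f(w)$ on $V(G)$ with the uniform measure. A sequence $(A_n)_n^\infty$ \emph{action converges} to $A$ if $d_M(A_n,A)\to0$, where $d_M$ is the action distance recalled in Section~\ref{section:preliminaries}.

Adjacency operators are self-adjoint and preserve positivity. Both properties pass to action limits if the $L^p\to L^q$ norms are uniformly bounded for some $p,q\in(1,\infty)$ \cite[Section 3]{action}. Hrušková \cite{Hr} showed that both can be lost without such a bound. Her examples are the graphs $G^+$, obtained from $G$ by adding a \emph{dominating} vertex, that is, one joined to all of $V(G)$. We give a new proof of her main result \cite[Theorem 1.4]{Hr} in the following form.

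\begin{theorem}\label{thm:main}
Suppose that finite graphs $G_n$ with $|V(G_n)|\to\infty$ action converge to a $P$-operator $A$ on a probability space $(\Omega,\nu)$. Then there is a countably generated $\nu$-filter $\cF$ such that for every $\nu$-ultrafilter $\cU\supseteq\cF$, the two $P$-operators
\[
A^+g=Ag+\phi_\cU(g)\mathds{1}\qquad\text{and}\qquad A^-g=Ag-\phi_\cU(g)\mathds{1}
\]
are action limits of $(G_n^+)_n^\infty$, where $\phi_\cU$ is integration against the finitely additive measure $E\mapsto\mathds{1}_{E\in\cU}$. Moreover,
\begin{equation}\label{eq:rate}
d_M(G_n^+,A^\pm)\leq d_M(G_n,A)+\frac{1}{|V(G_n)|+1}.
\end{equation}
\end{theorem}

The statement in \cite{Hr} also assumes that $(\Omega,\nu)$ is separable, and does not contain \eqref{eq:rate}.

In the limit, $\phi_\cU(g)$ stands for the value of $g$ at the dominating vertex. The difficulty is to choose $\cF$ so that this value can be prescribed freely while $g$ and $Ag$ hardly change. The only earlier proof known to us does this in \cite[Theorem 4.3]{Hr}. It selects countably many functions that approximate the action of $A$, and builds a doubly indexed array of sets by two nested inductions. Along each row, the range of one function is repeatedly bisected, subject to compatibility with all the earlier rows.

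We treat all functions at once. If a set is cut into many pieces, then on one of them $A$ has small \emph{operator norm}. Cutting that piece again, and so on, gives sets $E_1\supseteq E_2\supseteq\dots$ which generate $\cF$. To prescribe $\phi_\cU(g)$, we overwrite $g$ by a constant on $E_j$. There is no dense family of functions to choose, no oscillation to control, and no correction needed to stay in the unit ball.

The estimate that finds the good piece is classical. It is the random-sign argument behind Orlicz's theorem on unconditionally convergent series in $L^1$ \cite{Orlicz}, today expressed by saying that $L^1$ has cotype 2. From \cite{Hr} we keep the plan of proving that $\Omega$ is atomless and comparing both sides with shifted profiles, as well as the idea of overwriting, which appears there for stars. We prove all of these steps below.

Section~\ref{section:preliminaries} collects the definitions, and Section~\ref{section:main} contains the entire proof of Theorem~\ref{thm:main}. Section~\ref{section:complements}, on which that proof does not depend, discusses exceptional ultrafilters and unbounded operators.

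\section{Preliminaries}\label{section:preliminaries}

All function spaces are real. We write $\ball$ for the closed unit ball of $L^\infty$, $\chi_E$ for the characteristic function of a measurable set $E$, and $\cD(X)$ for the law of a random vector $X$. Operators act on a tuple $f=(f_1,\dots,f_k)$ coordinatewise.

\begin{defi}[$k$-profile]
The $k$-profile of a $P$-operator $A$ is the set
\[
\cS_k(A)=\left\{\cD(f,Af) : f\in\big(\ball\big)^k\right\}
\]
of probability measures on $\R^{2k}$.
\end{defi}

\begin{defi}[Action distance]
Let $U^\varepsilon$ denote the open $\varepsilon$-neighbourhood of $U\subseteq\R^{2k}$. The Lévy-Prokhorov distance $d_{LP}(\eta,\mu)$ is the infimum of those $\varepsilon>0$ for which $\eta(U)\leq\mu(U^\varepsilon)+\varepsilon$ and $\mu(U)\leq\eta(U^\varepsilon)+\varepsilon$ hold for all Borel sets $U$. With $d_H$ the Hausdorff distance that $d_{LP}$ induces on sets of probability measures, we put
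\[
d_M(A,B)=\sum_{k=1}^\infty2^{-k}d_H\big(\cS_k(A),\cS_k(B)\big).
\]
\end{defi}

If random vectors converge in $L^1$, then their laws converge in $d_{LP}$. This follows from Markov's inequality and the inclusion $\{X\in U\}\subseteq\{Y\in U^\varepsilon\}\cup\{|X-Y|\geq\varepsilon\}$.

For a set $\cS$ of probability measures on $\R^{2k}$, let $\cS\oplus V_k$ consist of all translates of its members by vectors in $V_k=\{0\}^k\times[-1,1]^k$. Thus
\[
\cS_k(A)\oplus V_k=\left\{\cD(f,Af+a) : f\in\big(\ball\big)^k,\ a\in[-1,1]^k\right\}.
\]
Translating two measures by the same vector preserves their distance, so
\begin{equation}\label{eq:shift}
d_H(\cS\oplus V_k,\cS'\oplus V_k)\leq d_H(\cS,\cS').
\end{equation}

\begin{defi}[$\nu$-filter]
A $\nu$-filter is a non-empty family of sets of positive measure that is closed under finite intersections and measurable supersets. A $\nu$-ultrafilter is a maximal $\nu$-filter.
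\end{defi}

By Zorn's lemma, every $\nu$-filter extends to a $\nu$-ultrafilter. A $\nu$-ultrafilter $\cU$ contains exactly one cell of each finite measurable partition of $\Omega$. The functional $\phi_\cU$ sends a simple function to its value on the level set that lies in $\cU$, and extends to $L^\infty$ by continuity. It is linear, and the only other properties we need are
\begin{equation}\label{eq:phi}
|\phi_\cU(g)|\leq\norm{g}_\infty,\qquad\text{and}\qquad\phi_\cU(g)=c\ \text{ if }g\equiv c\text{ on some }E\in\cU.
\end{equation}
In particular, $A^+$ and $A^-$ are $P$-operators.

Finally, an \emph{atom} is a set of positive measure that cannot be split into two sets of positive measure. Every measurable function is almost everywhere constant on an atom.

\section{Graphs $G^+$ with a dominating vertex}\label{section:main}

We begin with two observations about finite graphs, which correspond to Lemma 4.1 and Proposition 4.2 of \cite{Hr}.

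\begin{lemma}\label{lemma:atomless}
Under the assumptions of Theorem~\ref{thm:main}, the space $(\Omega,\nu)$ has no atoms.
\end{lemma}

\begin{proof}
Suppose that $T$ is an atom, and let $0<\varepsilon<\nu(T)/4$. Choose $G=G_n$ with $m\geq1/\varepsilon$ vertices and $d_H(\cS_1(G),\cS_1(A))<\varepsilon$. Let $f$ give the vertices the values $\frac1m,\frac2m,\dots,1$, and take $g\in\ball$ with $d_{LP}(\cD(f,Gf),\cD(g,Ag))<\varepsilon$. On $T$, the pair $(g,Ag)$ is almost everywhere equal to some $z\in\R^2$. An interval of length $2\varepsilon$ contains at most $2\varepsilon m+1$ values of $f$, so
\[
\nu(T)\leq\cD(g,Ag)(\{z\})\leq\cD(f,Gf)(\{z\}^\varepsilon)+\varepsilon\leq\frac{2\varepsilon m+1}{m}+\varepsilon\leq4\varepsilon,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lemma:graphs}
If $G$ has $m\geq1$ vertices, then $d_H\big(\cS_k(G^+),\cS_k(G)\oplus V_k\big)\leq\frac{1}{m+1}$ for every $k$.
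\end{lemma}

\begin{proof}
A map $f^+\colon V(G^+)\to[-1,1]^k$ consists of a map $f\colon V(G)\to[-1,1]^k$ and a value $a\in[-1,1]^k$ at the new vertex. On $V(G)$ we have $G^+f^+=Gf+a$, so for some $z\in\R^{2k}$,
\[
\cD(f^+,G^+f^+)=\frac{m}{m+1}\cD(f,Gf+a)+\frac{1}{m+1}\delta_z.
\]
Hence $\cD(f^+,G^+f^+)$ and $\cD(f,Gf+a)$ differ by at most $\frac1{m+1}$ on every Borel set. As $f$ and $a$ vary, these measures run through all of $\cS_k(G^+)$ and $\cS_k(G)\oplus V_k$, respectively.
\end{proof}

We now come to the main step. For a measurable set $E$, write
\[
\norm{A}_E=\sup\left\{\norm{Ag}_1 : |g|\leq\chi_E\right\}
\]
for the norm of $A$ on the functions supported in $E$.

\begin{proposition}\label{prop:sets}
For every $P$-operator $A$ on an atomless probability space $(\Omega,\nu)$, there are sets $E_1\supseteq E_2\supseteq\dots$ of positive measure with $\nu(E_j)\to0$ and $\norm{A}_{E_j}\to0$.
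\end{proposition}

\begin{proof}
We first recall Khintchine's inequality with its usual moment proof. Let $s_1,\dots,s_N$ be independent uniform signs, let $x_1,\dots,x_N\in\R$, and put $Z=\sum_is_ix_i$ and $\sigma=(\sum_ix_i^2)^{1/2}$. Then $\E Z^2=\sigma^2$ and $\E Z^4\leq3\sigma^4$, so Hölder's inequality $(\E Z^2)^3\leq(\E|Z|)^2\,\E Z^4$ gives $\sigma\leq\sqrt3\,\E|Z|$. By Cauchy-Schwarz,
\begin{equation}\label{eq:khintchine}
\sum_{i=1}^N|x_i|\leq\sqrt{3N}\;\E\Big|\sum_{i=1}^Ns_ix_i\Big|.
\end{equation}

Now let $F_1,\dots,F_N$ be disjoint measurable sets and let $|g_i|\leq\chi_{F_i}$. Then $\sum_is_ig_i\in\ball$ for every choice of signs. Applying \eqref{eq:khintchine} to $x_i=(Ag_i)(\omega)$ and integrating over $\omega$, we get
\[
\sum_{i=1}^N\norm{Ag_i}_1\leq\sqrt{3N}\;\E\Big\lVert A\sum_{i=1}^Ns_ig_i\Big\rVert_1\leq\sqrt{3N}\norm{A}_{\infty\to1}.
\]
Taking the supremum over each $g_i$ yields
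\begin{equation}\label{eq:average}
\frac1N\sum_{i=1}^N\norm{A}_{F_i}\leq\sqrt{\frac3N}\,\norm{A}_{\infty\to1}.
\end{equation}

Start with $E_0=\Omega$. As there are no atoms, $E_{j-1}$ has a subset with measure in $(0,\nu(E_{j-1})/2]$, and this subset can be cut into $j$ pieces of positive measure. By \eqref{eq:average}, one of the pieces, which we call $E_j$, satisfies $\norm{A}_{E_j}\leq\sqrt{3/j}\,\norm{A}_{\infty\to1}$. By construction, $\nu(E_j)\leq2^{-j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:atomless}, we can take sets $E_j$ as in Proposition~\ref{prop:sets}. They are nested and have positive measure, so the measurable sets that contain some $E_j$ form a $\nu$-filter $\cF$. Fix a $\nu$-ultrafilter $\cU\supseteq\cF$, one of the signs $\pm$, and $k\geq1$. We claim that
\begin{equation}\label{eq:dense}
d_H\big(\cS_k(A)\oplus V_k,\cS_k(A^\pm)\big)=0.
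\end{equation}

The first part of \eqref{eq:phi} gives $\cS_k(A^\pm)\subseteq\cS_k(A)\oplus V_k$. For the other direction, let $f\in(\ball)^k$ and $a\in[-1,1]^k$, and define $f^{(j)}\in(\ball)^k$ by
\begin{equation}\label{eq:overwrite}
f^{(j)}=\begin{cases}\pm a&\text{on }E_j,\\ f&\text{on }\Omega\setminus E_j.\end{cases}
\end{equation}
As $E_j\in\cU$, the second part of \eqref{eq:phi} gives $A^\pm f^{(j)}=Af^{(j)}+a$. In each coordinate $i$ we have $|f_i^{(j)}-f_i|\leq2\chi_{E_j}$, and so
\[
\big\lVert f_i^{(j)}-f_i\big\rVert_1\leq2\nu(E_j)\to0
\qquad\text{and}\qquad
\big\lVert Af_i^{(j)}-Af_i\big\rVert_1\leq2\norm{A}_{E_j}\to0.
\]
Therefore $(f^{(j)},A^\pm f^{(j)})\to(f,Af+a)$ in $L^1$. It follows that $\cD(f,Af+a)$ lies in the closure of $\cS_k(A^\pm)$, which proves \eqref{eq:dense}.

By \eqref{eq:dense} and the triangle inequality, followed by Lemma~\ref{lemma:graphs} and \eqref{eq:shift},
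\begin{align*}
d_H\big(\cS_k(G_n^+),\cS_k(A^\pm)\big)
&\leq d_H\big(\cS_k(G_n^+),\cS_k(G_n)\oplus V_k\big)\\
&\qquad+d_H\big(\cS_k(G_n)\oplus V_k,\cS_k(A)\oplus V_k\big)\\
&\leq\frac{1}{|V(G_n)|+1}+d_H\big(\cS_k(G_n),\cS_k(A)\big).
\end{align*}
Summing over $k$ with weights $2^{-k}$ gives \eqref{eq:rate}, whose right-hand side tends to $0$.
\end{proof}

\begin{remark}[on separability]
Hrušková notes in \cite[Remark 4.5]{Hr} that separability can be traded for a positivity assumption on $A$, and suggests in \cite[Remark 4.4]{Hr} that boundedness of $A$ alone might suffice for constructing the filter. Proposition~\ref{prop:sets} and \eqref{eq:overwrite} confirm this suggestion.
\end{remark}

\section{Two complements and a question}\label{section:complements}

Inequality \eqref{eq:average} also shows that little care is needed in choosing $\cU$. Put
\[
w(\cU)=\inf_{E\in\cU}\big(\nu(E)+\norm{A}_E\big).
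\]

\begin{proposition}\label{prop:countable}
Under the assumptions of Theorem~\ref{thm:main}, inequality \eqref{eq:rate} holds whenever $w(\cU)=0$, and this is the case for all but countably many $\nu$-ultrafilters $\cU$.
\end{proposition}

\begin{proof}
The proof of \eqref{eq:rate} used only that $\cU$ contains sets $E_j$ with $\nu(E_j)+\norm{A}_{E_j}\to0$, which gives the first claim. Let $\cU_1,\dots,\cU_N$ be distinct. For each pair, choose a set that belongs to exactly one of the two. In the finite partition generated by these sets, the cells $F_i\in\cU_i$ are distinct, hence disjoint. By \eqref{eq:average},
\[
\min_iw(\cU_i)\leq\frac1N+\sqrt{\frac3N}\,\norm{A}_{\infty\to1}.
\]
So for each $\varepsilon>0$, only finitely many $\cU$ have $w(\cU)\geq\varepsilon$.
\end{proof}

Exceptions can occur. For any ultrafilter $\cU$ of Lebesgue measure on $[0,1)$, the operator $Ag=\phi_\cU(g)\mathds{1}$ is an action limit of the stars $S_n$ \cite[Theorem 3.7]{Hr}. Using the same $\cU$ again gives $A^-=0$. This is not a limit of $(S_n^+)_n^\infty$, since by Lemma~\ref{lemma:graphs} the closure of the $1$-profile of any such limit contains $\delta_{(0,1)}$.

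The auxiliary result \cite[Theorem 4.3]{Hr} also covers unbounded operators on separable spaces. Theorem~\ref{thm:main} does not need this generality, but overwriting shortens that proof too. We use Hrušková's pigeonhole argument along an uncountable chain of sets, applied to the whole perturbation in place of a characteristic function.

\begin{proposition}[Theorem 4.3 in \cite{Hr}]
Let $\nu$ be a non-zero finite atomless measure with $L^1(\nu)$ separable, and let $A\colon L^\infty(\nu)\to L^1(\nu)$ be linear. There is a $\nu$-filter $\cF$ with the following property. For all $\nu$-ultrafilters $\cU\supseteq\cF$, $f\in\ball$, $a\in[-1,1]$ and $\varepsilon>0$, some $g\in\ball$ satisfies
\[
\norm{f-g}_1+\norm{Af-Ag}_1+|\phi_\cU(g)-a|<\varepsilon.
\]
\end{proposition}

\begin{proof}
Equip $L^\infty$ with the norm $\rho(h)=\norm{h}_1+\norm{Ah}_1$. It then embeds isometrically in $L^1\oplus L^1$, so all its subsets are separable. Let $(f_j,a_j)_{j\geq1}$ list a countable dense subset of $\ball\times[-1,1]$, with each element appearing infinitely often.

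Start with $E_0=\Omega$. Given $E_{j-1}$ of positive measure, atomlessness provides an increasing family of sets $R_t\subseteq E_{j-1}$, $t\in[0,1]$, with $\nu(R_t)=t\nu(E_{j-1})$ (Sierpiński's theorem \cite{Sier}). Countably many open $\rho$-balls of radius $\frac1{2j}$ cover $L^\infty$, so one of them contains $(a_j-f_j)\chi_{R_s}$ and $(a_j-f_j)\chi_{R_t}$ for some $s<t$. Then $E_j=R_t\setminus R_s$ has positive measure. The function $g_j=f_j+(a_j-f_j)\chi_{E_j}$ lies in $\ball$, equals $a_j$ on $E_j$, and satisfies $\rho(g_j-f_j)<1/j$.

Let $\cF$ be generated by the sets $E_j$. If $\cU\supseteq\cF$, then $\phi_\cU(g_j)=a_j$, so we may take $g=g_j$ for any $j$ with $\rho(f-f_j)+|a-a_j|+1/j<\varepsilon$.
\end{proof}

We do not know whether the sufficient condition in Proposition~\ref{prop:countable} is also necessary.

\begin{question}
In the setting of Theorem~\ref{thm:main}, let $\cU$ be any $\nu$-ultrafilter for which both $A^+$ and $A^-$ are action limits of $(G_n^+)_n^\infty$. Must $w(\cU)=0$?
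\end{question}

\end{document}
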